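\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hf}{\operatorname{Hf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}

\title[Colombo's problem for real exponents]
  {Colombo's Determinant Problem:\\ Real Exponents and Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Pfaffian sign theorem behind Colombo's determinant problem to
every real exponent. For $x_1<\cdots<x_{2m}$ and $\alpha\in\R$,
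\[
 \sgn\Pf\bigl[\sgn(x_j-x_i)|x_j-x_i|^\alpha\bigr]
 =\prod_{k=1}^{m-1}\sgn(2k-1-\alpha)^{m-k}.
\]
Whenever this Pfaffian is nonzero, we determine its size up to factors
independent of the nodes. For $\alpha\geq2m-1$ we also prove lower and upper
bounds with the best constants, and we find all cases of equality.
\end{abstract}

\maketitle

\section{Introduction and main theorems}\label{sec:intro}

Given $N\geq2$, real nodes $x_1<\cdots<x_N$, and a real number $\alpha$,
consider the skew-symmetric matrix
\begin{equation}\label{eq:matrix}
 S_{N,\alpha}(x)=\bigl(\sgn(x_j-x_i)\,|x_j-x_i|^\alpha\bigr)_{i,j=1}^{N},
\end{equation}
with zero diagonal. When $\alpha$ is an odd positive integer, this is
Colombo's matrix $((x_j-x_i)^\alpha)$. Let $E_N$ be the set of odd positive
integers smaller than $N-1$. The rank of \eqref{eq:matrix} never depends on
the nodes.

\begin{theorem}[Classification for real exponents]\label{thm:rank}
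The rank of $S_{N,\alpha}(x)$ is $\min\{\alpha+1,2\lfloor N/2\rfloor\}$ if
$\alpha$ is an odd positive integer, and $2\lfloor N/2\rfloor$ for every
other real $\alpha$. In particular,
\[
 \det S_{N,\alpha}(x)\neq0
 \quad\Longleftrightarrow\quad
 N\ \text{is even and}\ \alpha\notin E_N.
\]
\end{theorem}

Colombo met the matrices $((x_j-x_i)^D)$ in 1928, in a Goursat problem for
hyperbolic equations. He conjectured that in even order they are
nonsingular for all integers $D\geq N-1$ \cite{Colombo}. Even $D$ is covered
by Dyn, Goodman, and Micchelli, who treated the symmetric matrix
$(|x_j-x_i|^\alpha)$ for all real $\alpha>0$ \cite{DGM}. Odd $D$ was settled
in 2026 in two ways. Ma \cite{Ma} used total positivity of splines to show
that the Pfaffian has sign $(-1)^{\binom{N/2}2}$. Li, Tie, Wang, and Liu
\cite{LTWL} deduced nonsingularity from the Sylvester--Reznick bound on real
Waring rank. Both theorems concern integers $D\geq N-1$, and neither
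estimates the determinant.

Negative exponents have their own history in celestial mechanics. Albouy and
Moeckel conjectured nonsingularity in even order for $\alpha=-2$ \cite{AM}.
Ferrario proved it for all $\alpha<0$ in even orders up to $14$
\cite{Ferrario}. Johnson then proved positivity of the Pfaffian in every
even order, for all positive nonincreasing convex kernels \cite{Johnson}.
The case $\alpha\leq0$ of Theorems~\ref{thm:rank} and~\ref{thm:sign} is
therefore his. The new cases of these two theorems are all positive
exponents other than odd integers.

For $N=2m$ put $P_{N,\alpha}(x)=\Pf S_{N,\alpha}(x)$. Here $\Pf A$ is the
sum, over perfect matchings, of the products of the matched entries $A_{ij}$
with $i<j$, each crossing contributing a factor $-1$. The hafnian $\Hf A$ is
the same sum without signs. Both equal $1$ in order zero. The constants
implied by $\lesssim$, $\gtrsim$, and $\asymp$ are positive and depend only
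on the number of nodes and on the exponents.

\begin{theorem}[Sign]\label{thm:sign}
For $N=2m$ and every real $\alpha$,
\begin{equation}\label{eq:sign}
 \sgn P_{N,\alpha}(x)=\prod_{k=1}^{m-1}\sgn(2k-1-\alpha)^{m-k}.
\end{equation}
In particular, the sign is $(-1)^{\binom m2}$ whenever $\alpha>N-3$.
\end{theorem}

At $\alpha=N-1$ the Pfaffian is a constant multiple of the Vandermonde
product, by Torelli's identity (see \cite{Ma}). Up to bounded factors, a
product formula holds for every exponent outside $E_N$.

\begin{theorem}[Order of magnitude]\label{thm:order}
Let $N=2m$ and $\alpha\in\R\setminus E_N$. Let $r$ be the unique element of
$\{0,\ldots,m-1\}$ nearest to $\alpha/2$, and for $1\leq k\leq N-1$ put
\begin{equation}\label{eq:gamma}
 \gamma_k=\begin{cases}
 1,&k\leq r\ \text{or}\ k\geq N-r,\\
 (-1)^{k-r-1}(\alpha-2r),&r<k<N-r.
 \end{cases}
\end{equation}
Then, uniformly over all $x_1<\cdots<x_N$,
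\begin{equation}\label{eq:order}
 |P_{N,\alpha}(x)|\asymp\prod_{i<j}(x_j-x_i)^{\gamma_{j-i}}.
\end{equation}
For $\alpha>N-3$ this reads
\begin{equation}\label{eq:order-large}
 |P_{N,\alpha}(x)|\asymp
 \prod_{i<j}(x_j-x_i)\cdot\prod_{i=1}^{m}(x_{m+i}-x_i)^{\alpha-N+1}.
\end{equation}
\end{theorem}

In Colombo's range $\alpha\geq N-1$, the strict sign can also be replaced by
two inequalities with optimal constants. Call $x$ \emph{regular} if
$x_i=-\cot(\theta+(i-1)\pi/N)$ for some $0<\theta<\pi/N$. Put
\begin{align*}
 \Pi(x)&=(x_N-x_1)\prod_{i=1}^{N-1}(x_{i+1}-x_i),\\
 C_{N,\alpha}&=\prod_{\ell=1}^{m}\left|\sum_{k=1}^{N-1}
 \Bigl(\sin\frac{k\pi}{N}\Bigr)^{\alpha}
 \sin\frac{(2\ell-1)k\pi}{N}\right|.
\end{align*}

\begin{theorem}[Optimal Colombo inequalities]\label{thm:optimal}
Let $N=2m\geq4$ and let $\alpha\geq N-1$ be real. Then $C_{N,\alpha}>0$ and
\begin{equation}\label{eq:optimal}
 C_{N,\alpha}\left(\frac{\Pi(x)}{\sin^N(\pi/N)}\right)^{\alpha/2}
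 \leq(-1)^{\binom m2}P_{N,\alpha}(x)
 \leq C_{N,\alpha}\prod_{i=1}^{N}(1+x_i^2)^{\alpha/2}.
\end{equation}
Equality holds on the right exactly when $x$ is regular. It holds on the
left exactly when a real M\"obius transformation carries a regular list to
the list $x$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $n$ be the asserted rank. A skew-symmetric matrix has even rank. If
$\alpha$ is an odd positive integer, the binomial expansion of
$(x_j-x_i)^\alpha$ also bounds the rank by $\alpha+1$. Hence
$\rank S_{N,\alpha}\leq n$. On the other hand, $n$ is even and
$\alpha\notin E_n$, so the leading $n\times n$ block is nonsingular by
Theorem~\ref{thm:sign}.
\end{proof}

Theorems~\ref{thm:sign} and~\ref{thm:order} are immediate for $m=1$, since
$P_{2,\alpha}=(x_2-x_1)^\alpha$. For $m\geq2$ the argument has four steps.

\begin{enumerate}
\item Sending one node to infinity expresses $P_{N,\alpha}$ as an integral
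of $P_{N-2,\alpha-2}$ over interlacing nodes. This determines the sign
(Sections~\ref{sec:recursion} and~\ref{sec:sign}).
\item For $\alpha<1$, the size is found by repeatedly deleting a closest
pair of nodes. A midpoint estimate for the integral then reaches all larger
exponents (Sections~\ref{sec:small} and~\ref{sec:midpoint}).
\item The signs in orders $N-2$, $N$, and $N+2$ give a reverse Ptolemy
inequality. As a result, near each point $|P_{N,\alpha}|$ agrees to second
order with a multiple of a product of positive powers of differences
(Section~\ref{sec:ptolemy}).
\item Suitably normalized, such products are log-concave in angles and
log-convex in logarithmic gaps. These two properties give the two sides of
\eqref{eq:optimal} (Section~\ref{sec:convexity}).
\end{enumerate}

Several devices in the first step are known. The passage to a Pfaffian
bordered by ones is used in the theory of central configurations; see
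\cite{Ferrario} and the references there. Exchanging a Pfaffian with an
integral goes back to de Bruijn \cite{deBruijn}. Induction over interlacing
nodes is familiar from Anderson's evaluation of the Selberg integral
\cite{Anderson}. The only nonelementary result that we quote is Johnson's
inequality, stated as Theorem~\ref{thm:johnson}.

\section{The interlacing recursion}\label{sec:recursion}

Let $N=2m\geq4$ and set
\begin{equation}\label{eq:z}
 z_i=\frac1{x_N-x_i}\qquad(1\leq i\leq N-1).
\end{equation}
Then $0<z_1<\cdots<z_{N-1}$ and $z_j-z_i=z_iz_j(x_j-x_i)$.

Call a symmetric array $(q_{ij})_{i\neq j}$ \emph{balanced} if
$\sum_{j\neq i}q_{ij}=\alpha$ for every $i$. For such an array,
\begin{equation}\label{eq:balanced}
 \prod_{i<j\leq N}(x_j-x_i)^{q_{ij}}
 =(z_1\cdots z_{N-1})^{-\alpha}\prod_{i<j\leq N-1}(z_j-z_i)^{q_{ij}}.
\end{equation}
Every term of $P_{N,\alpha}$ has balanced exponents. Therefore
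\begin{equation}\label{eq:border}
 P_{N,\alpha}(x)=(z_1\cdots z_{N-1})^{-\alpha}P^*(z),\qquad
 P^*(z)=\Pf\begin{pmatrix}S_{N-1,\alpha}(z)&\mathbf 1\\
 -\mathbf 1^T&0\end{pmatrix},
\end{equation}
where $\mathbf 1$ is a column of ones.

For $1\leq i\leq N-2$, let $I_i=(z_i,z_{i+1})$, with length $h_i$ and
midpoint $\bar y_i$. Note that
\begin{equation}\label{eq:midpoints}
 \tfrac12(z_{j+1}-z_i)\leq\bar y_j-\bar y_i\leq z_{j+1}-z_i\qquad(i<j).
\end{equation}
For $\alpha>0$ and $i\neq j$, define
\begin{equation}\label{eq:b}
 b_{ij}=\int_{I_i}\int_{I_j}|v-u|^{\alpha-2}\,dv\,du.
\end{equation}
Since $\alpha>0$, this is finite even when the intervals are adjacent.

\begin{proposition}[Interlacing recursion]\label{prop:recursion}
For $\alpha>0$,
\begin{equation}\label{eq:recursion}
 P^*(z)=\bigl(\alpha(1-\alpha)\bigr)^{m-1}
 \int_{I_1\times\cdots\times I_{N-2}}P_{N-2,\alpha-2}(y)\,dy,
\end{equation}
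and the integral converges absolutely.
\end{proposition}

\begin{proof}
In the bordered matrix, subtract row $i$ from row $i+1$ and column $i$ from
column $i+1$, successively for $i=N-2,\ldots,1$. This preserves the Pfaffian
and turns the last column into $(1,0,\ldots,0)^T$. The pair $\{1,N\}$
crosses no other pair, so $P^*(z)=\Pf B$, where $B$ is the middle block of
order $N-2$. For $i<j$,
\[
 B_{ij}=(z_{j+1}-z_{i+1})^\alpha-(z_j-z_{i+1})^\alpha
        -(z_{j+1}-z_i)^\alpha+(z_j-z_i)^\alpha.
\]
Since $\partial_u\partial_v(v-u)^\alpha=\alpha(1-\alpha)(v-u)^{\alpha-2}$,
we have $B_{ij}=\alpha(1-\alpha)b_{ij}$. For $j=i+1$, this follows by first
moving the left endpoint of $I_j$ to $z_j+\varepsilon$ and then letting
$\varepsilon\downarrow0$.

A perfect matching uses each index once. Its product of factors $b_{ij}$ is
thus the integral over $I_1\times\cdots\times I_{N-2}$ of its product of
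factors $(y_j-y_i)^{\alpha-2}$. Summing over matchings with their signs
gives \eqref{eq:recursion}.
\end{proof}

\section{The sign of the Pfaffian}\label{sec:sign}

For a skew-symmetric matrix $A$ of order $N$ and $1\leq p<q\leq N$, put
\[
 w_{pq}(A)=A_{pq}-A_{p-1,q}-A_{p,q+1}+A_{p-1,q+1},
\]
where entries with an index $0$ or $N+1$ are read as zero.

\begin{theorem}[{Johnson \cite[Theorem~1.1]{Johnson}}]\label{thm:johnson}
If $A$ is real and skew-symmetric of order $N=2m$, and all $w_{pq}(A)$ are
nonnegative, then
\[
 \Pf A\geq\prod_{k=1}^{m}A_{k,N+1-k}\geq A_{1N}^m\geq0.
\]
\end{theorem}

This applies to $A=S_{N,\alpha}(x)$ when $\alpha\leq0$. For $\alpha=0$, the
only nonzero coefficient is $w_{1N}=1$. For $\alpha<0$, with $x_0=-\infty$
and $x_{N+1}=\infty$,
\begin{equation}\label{eq:w}
 w_{pq}=\alpha(\alpha-1)\int_0^{x_p-x_{p-1}}\!\!\int_0^{x_{q+1}-x_q}
 (x_q-x_p+s+t)^{\alpha-2}\,dt\,ds>0.
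\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Write $\sigma_m(\alpha)$ for the right side of \eqref{eq:sign}. We use
induction on $m$, for all $\alpha$ at once. Let $m\geq2$. If $\alpha\leq0$,
then $\sigma_m(\alpha)=1$, and $P_{N,\alpha}>0$ by
Theorem~\ref{thm:johnson}. If $\alpha>0$, the integrand in
\eqref{eq:recursion} has the constant sign $\sigma_{m-1}(\alpha-2)$, which
may be zero. Hence
\[
 \sgn P_{N,\alpha}=\sgn(1-\alpha)^{m-1}\sigma_{m-1}(\alpha-2)
 =\sigma_m(\alpha).\qedhere
\]
\end{proof}

If $\alpha>N-4$, the induction reaches order two without using
Theorem~\ref{thm:johnson}. In particular, Ma's odd-exponent theorem follows
from Section~\ref{sec:recursion} alone.

\section{Closest pairs and exponents below one}\label{sec:small}

For an increasing list $x$ of any length, define
\[
 L(x)=\prod_{i<j}(x_j-x_i)^{(-1)^{j-i-1}}.
\]
When $\alpha<1$ we have $r=0$, and \eqref{eq:order} asserts that
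$P_{N,\alpha}\asymp L^\alpha$. Throughout this section,
$h=x_{i+1}-x_i$ denotes a smallest gap of the list under consideration, and
a prime denotes deletion of the two endpoints of that gap.

\begin{lemma}[Closest pair]\label{lem:closest}
We have $L(x)\asymp hL(x')$. If $x$ has even length and $\kappa<0$, then
\begin{equation}\label{eq:hafnian}
 \Hf\bigl[|x_q-x_p|^\kappa\bigr]\asymp L(x)^\kappa.
\end{equation}
\end{lemma}

\begin{proof}
The distances from any other node to $x_i$ and to $x_{i+1}$ have ratio
between $1/2$ and $2$, and they occur in $L(x)$ with opposite exponents.
Deleting two consecutive nodes preserves the parities of the remaining index
differences. This proves the first assertion.

Let $\mu(x)$ be the least product of distances along a perfect matching.
Clearly $\mu(x)\leq h\mu(x')$. Suppose that a matching joins $x_i$ to $x_p$
and $x_{i+1}$ to $x_q$ by two distinct edges, of lengths $a,b\geq h$. Then
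\[
 h\,|x_q-x_p|\leq h(a+b+h)\leq3ab.
\]
Replacing these edges by $\{i,i+1\}$ and $\{p,q\}$ shows that
$h\mu(x')\leq3\mu(x)$. By induction, $\mu\asymp L$. Finally, the largest
term of the hafnian is $\mu(x)^\kappa$.
\end{proof}

\begin{proposition}\label{prop:negative}
If $\alpha\leq0$, then $P_{N,\alpha}(x)\asymp L(x)^\alpha$.
\end{proposition}

\begin{proof}
For $\alpha=0$, both sides are positive constants. Let $\alpha<0$. The upper
bound follows from \eqref{eq:hafnian}.

For the lower bound, both ranges of integration in \eqref{eq:w} contain
$(0,h)$, so $w_{i,i+1}\gtrsim h^\alpha$. Decrease the entry $(i,i+1)$ of
$S_{N,\alpha}(x)$ by $w_{i,i+1}$, keeping the matrix skew-symmetric. This
replaces $w_{i,i+1}$ by zero and changes no other $w_{pq}$. The new Pfaffian
is $P_{N,\alpha}(x)-w_{i,i+1}P_{N-2,\alpha}(x')$, and it is nonnegative by
Theorem~\ref{thm:johnson}. Thus
$P_{N,\alpha}(x)\gtrsim h^\alpha P_{N-2,\alpha}(x')$. Induction and
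Lemma~\ref{lem:closest} finish the proof.
\end{proof}

\begin{proposition}\label{prop:concave}
If $0<\alpha<1$, then $P_{N,\alpha}(x)\asymp L(x)^\alpha$.
\end{proposition}

\begin{proof}
Let $N\geq4$. The exponents of $L(x)^\alpha$ are balanced. By
\eqref{eq:balanced} and \eqref{eq:border}, it suffices to prove
$P^*(z)\asymp L(z)^\alpha$. Proposition~\ref{prop:negative} and
\eqref{eq:hafnian} show that the integrand in \eqref{eq:recursion} is
comparable to $\Hf[|y_q-y_p|^{\alpha-2}]$. Hence
\[
 P^*(z)\asymp H(z),\qquad\text{where } H(z)=\Hf[b_{pq}].
\]

\emph{Upper bound.} We claim that
\begin{equation}\label{eq:b-bound}
 b_{pq}\lesssim\left(\frac{h_ph_q}{z_{q+1}-z_p}\right)^\alpha\qquad(p<q).
\end{equation}
Put $g=z_q-z_{p+1}$, so that $z_{q+1}-z_p=h_p+g+h_q$. If
$g\geq\max(h_p,h_q)$, then $z_{q+1}-z_p\leq3g$ and
$b_{pq}\leq h_ph_qg^{\alpha-2}\leq(h_ph_q/g)^\alpha$. Otherwise
$z_{q+1}-z_p\leq3\max(h_p,h_q)$ and
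\[
 b_{pq}\leq\int_0^{\min(h_p,h_q)}\!\!\int_0^\infty(s+t)^{\alpha-2}\,dt\,ds
 =\frac{\min(h_p,h_q)^\alpha}{\alpha(1-\alpha)}.
\]
This proves \eqref{eq:b-bound}. Using \eqref{eq:midpoints}, and
\eqref{eq:hafnian} with $\kappa=-\alpha$, we obtain
\[
 H(z)\lesssim\left(\frac{h_1\cdots h_{N-2}}{L(\bar y)}\right)^\alpha
 \asymp L(z)^\alpha.
\]
The last step holds because the exponent of $\bar y_q-\bar y_p$ in
$L(\bar y)$ is opposite to that of $z_{q+1}-z_p$ in $L(z)$.

\emph{Lower bound.} Let $h=h_i$ be a smallest gap of $z$. For a list with
one node, $H=L=1$. By induction and Lemma~\ref{lem:closest}, it is enough to
show that
\begin{equation}\label{eq:H-step}
 H(z)\gtrsim h^\alpha H(z').
\end{equation}
For each neighbor $I_j$ of $I_i$,
\[
 b_{ij}\geq\int_0^h\!\!\int_0^h(s+t)^{\alpha-2}\,dt\,ds\gtrsim h^\alpha.
\]
If $I_i$ is the first or last interval, passing to $z'$ removes $I_i$ and
its neighbor. The matchings that pair these two give \eqref{eq:H-step}.

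Otherwise, passing to $z'$ merges $I_{i-1},I_i,I_{i+1}$ into one interval.
Its entry against any remaining $I_q$ is
\[
 b_{i-1,q}+b_{iq}+b_{i+1,q}\leq2(b_{i-1,q}+b_{i+1,q}),
\]
because one neighbor of $I_i$ lies between $I_i$ and $I_q$ and has length at
least $h$. Let $H_\pm$ be the hafnian of $[b_{pq}]$ with the indices $i$ and
$i\pm1$ deleted. Expansion along the merged index gives
$H(z')\leq2(H_++H_-)$. Also $H(z)\geq b_{i,i+1}H_++b_{i,i-1}H_-$, and
\eqref{eq:H-step} follows.
\end{proof}

\section{Midpoint propagation}\label{sec:midpoint}

\begin{lemma}[Midpoint estimate]\label{lem:midpoint}
Put $n=N-2$. Let $g_1,\ldots,g_{n-1}$ be real numbers with
$g_1+\cdots+g_k>-1$ for every $k$, and let
$V(y)=\prod_{i<j}(y_j-y_i)^{g_{j-i}}$. Then
\[
 \int_{I_1\times\cdots\times I_n}V(y)\,dy
 \asymp h_1\cdots h_n\prod_{i<j\leq n}(z_{j+1}-z_i)^{g_{j-i}}.
\]
\end{lemma}

\begin{proof}
If every $y_i$ lies in the middle half of $I_i$, then
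$y_j-y_i\asymp z_{j+1}-z_i$ for $i<j$. This gives the lower bound.

For the upper bound, choose $0\leq\tau<1$ such that every partial sum
$g_1+\cdots+g_k$ is at least $-\tau$. Fix $y$ in the domain and an index
$i$, and write $y_i=z_i+sh_i$. Let $\tilde y$ be obtained from $y$ by
replacing $y_i$ with $\bar y_i$. The nodes to the left of $y_i$ contribute
the factor $\prod_{k<i}\rho_k^{g_k}$ to $V(y)/V(\tilde y)$, where
\[
 \rho_k=\frac{y_i-y_{i-k}}{\bar y_i-y_{i-k}}
 =1+\frac{(s-\frac12)h_i}{\bar y_i-y_{i-k}}\qquad(1\leq k<i).
\]
The denominators increase with $k$ and are at least $h_i/2$. If $s\geq1/2$,
all $\rho_k$ lie in $[1,2]$, and the factor is bounded. If $s<1/2$, put
$\rho_i=1$. Then $2s\leq\rho_1\leq\cdots\leq\rho_i$, and
\[
 \prod_{k<i}\rho_k^{g_k}
 =\prod_{k<i}\Bigl(\frac{\rho_k}{\rho_{k+1}}\Bigr)^{g_1+\cdots+g_k}
 \leq\rho_1^{-\tau}\leq(2s)^{-\tau}.
\]
The nodes to the right are handled by reflection, with $1-s$ in place of
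$s$. Hence $V(y)\lesssim(s(1-s))^{-\tau}V(\tilde y)$.

Moving the coordinates to their midpoints one at a time gives
\[
 V(y)\lesssim V(\bar y)\prod_{i=1}^{n}\bigl(s_i(1-s_i)\bigr)^{-\tau},
 \qquad y_i=z_i+s_ih_i.
\]
The right side is integrable because $\tau<1$. Now apply
\eqref{eq:midpoints}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We use induction on $m$. Let $m\geq2$, so that $1\in E_N$. By
Section~\ref{sec:small}, we may assume $\alpha>1$. Then $r\geq1$,
$\gamma_1=1$, and $\alpha>2r-1$.

The exponent $\alpha-2$ lies outside $E_{N-2}$. The integer associated with
$(N-2,\alpha-2)$ is $r-1$, and the associated exponents \eqref{eq:gamma} are
$g_k=\gamma_{k+1}$ for $1\leq k\leq N-3$. The sum $\gamma_1+\cdots+\gamma_k$
equals $k$ for $k\leq r$, alternates between $\alpha-r$ and $r$ for
$r<k<N-r$, and increases afterwards. It is therefore always positive, so
$g_1+\cdots+g_k>-1$.

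By Theorem~\ref{thm:sign}, the integrand in \eqref{eq:recursion} has
constant sign. The induction hypothesis and Lemma~\ref{lem:midpoint} give
\[
 |P^*(z)|\asymp\prod_{i=1}^{N-2}h_i
 \prod_{i<j\leq N-2}(z_{j+1}-z_i)^{\gamma_{j+1-i}}
 =\prod_{i<j\leq N-1}(z_j-z_i)^{\gamma_{j-i}}.
\]
Since $\gamma_{N-k}=\gamma_k$ and $\gamma_1+\cdots+\gamma_{N-1}=\alpha$, the
array $(\gamma_{|j-i|})$ is balanced. Thus \eqref{eq:balanced} and
\eqref{eq:border} yield \eqref{eq:order}. For $\alpha>N-3$ we have $r=m-1$
and $\gamma_m=\alpha-N+2$, which gives \eqref{eq:order-large}.
\end{proof}

\section{From signs to second derivatives}\label{sec:ptolemy}

In this section and the next, $N=2m\geq4$ and $\alpha\geq N-1$.

\begin{proposition}[Reverse Ptolemy inequality]\label{prop:ptolemy}
Let $Z$ be a set of $N-2$ real numbers. Write $[uv]$ for the value of
$|P_{N,\alpha}|$ at the increasing arrangement of $Z\cup\{u,v\}$. If
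$a<b<c<d$ lie outside $Z$, then
\begin{equation}\label{eq:ptolemy}
 [ac][bd]\geq[ab][cd]+[ad][bc].
\end{equation}
\end{proposition}

\begin{proof}
For a word $Y$ of distinct nodes, let $F(Y)$ be the Pfaffian of
\eqref{eq:matrix} with the nodes in the order given. List $Z$ increasingly.
We use the classical identity (see \cite{Knuth})
\begin{equation}\label{eq:tanner}
\begin{split}
 F(Z)F(Zabcd)={}&F(Zab)F(Zcd)-F(Zac)F(Zbd)\\
 &+F(Zad)F(Zbc).
\end{split}
\end{equation}
Indeed, $F(Z)\neq0$, and the Schur complement of the $Z$ block is a
skew-symmetric matrix of order four with entries $F(Zuv)/F(Z)$ and Pfaffian
$F(Zabcd)/F(Z)$.

Each of $a,b,c,d$ occurs once in each of the four products in
\eqref{eq:tanner}. Sorting all the words therefore multiplies these products
by a common sign, so the identity also holds for sorted words. By
Theorem~\ref{thm:sign}, the six sorted Pfaffians on the right have the same
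sign, and the right side becomes $[ab][cd]-[ac][bd]+[ad][bc]$. The left side
vanishes if $\alpha=N-1$. If $\alpha>N-1$, its sign is
\[
 (-1)^{\binom{m-1}2+\binom{m+1}2}=(-1)^{m^2-m+1}=-1.\qedhere
\]
\end{proof}

The function $G=\log|P_{N,\alpha}|$ is smooth on $\{x_1<\cdots<x_N\}$.
Denote its partial derivatives by subscripts, and put
\[
 p_{ij}(x)=(x_j-x_i)^2G_{ij}(x)\qquad(i\neq j).
\]

\begin{proposition}[Osculating product]\label{prop:osculating}
At every point $x^*$, the array $p_{ij}(x^*)$ is balanced and strictly
positive. Moreover, all first and second derivatives of
\begin{equation}\label{eq:osculating}
 G(x)-\sum_{i<j}p_{ij}(x^*)\log(x_j-x_i)
\end{equation}
vanish at $x=x^*$.
\end{proposition}

\begin{proof}
Fix $x$ and $i<j$, and let $Z$ consist of the other nodes. For small
$\varepsilon>0$, take
$(a,b,c,d)=(x_i,x_i+\varepsilon,x_j,x_j+\varepsilon)$. Taylor expansion
gives
\[
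 [ac][bd]-[ad][bc]=\varepsilon^2P_{N,\alpha}(x)^2G_{ij}(x)+O(\varepsilon^3).
\]
Since $\gamma_1=1$, Theorem~\ref{thm:order} bounds each of $[ab]$ and $[cd]$
below by a positive multiple of $\varepsilon$. Thus \eqref{eq:ptolemy}
forces $G_{ij}(x)>0$.

Next apply the operators $\sum_ix_i^k\partial_i$, for $k=0,1,2$, to
$P_{N,\alpha}$. They multiply every matching term by $0$, $m\alpha$, and
$\alpha\sum_ix_i$, respectively. We obtain the usual identities of M\"obius
covariance,
\[
 \sum_iG_i=0,\qquad\sum_ix_iG_i=m\alpha,\qquad
 \sum_ix_i^2G_i=\alpha\sum_ix_i.
\]
Differentiation with respect to $x_j$ yields
\[
 \sum_iG_{ij}=0,\qquad\sum_ix_iG_{ij}=-G_j,\qquad
 \sum_ix_i^2G_{ij}=\alpha-2x_jG_j.
\]
Taking linear combinations, we find
\[
 \sum_{i\neq j}p_{ij}=\alpha,\qquad
 G_j=\sum_{i\neq j}\frac{p_{ij}}{x_j-x_i},\qquad
 G_{jj}=-\sum_{i\neq j}\frac{p_{ij}}{(x_j-x_i)^2}.
\]
The first identity says that the array is balanced. The other two, together
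with the definition of $p_{ij}$, give the assertion about
\eqref{eq:osculating}.
\end{proof}

By the chain rule, these derivatives of \eqref{eq:osculating} still vanish
after any smooth substitution. Hessians of $G$ in other coordinates may
therefore be computed from $\sum_{i<j}p_{ij}\log(x_j-x_i)$, with the
$p_{ij}$ frozen at the point in question.

\section{Convexity and proof of the optimal bounds}\label{sec:convexity}

Write $x_i=-\cot\theta_i$ with $0<\theta_1<\cdots<\theta_N<\pi$. Then
\begin{equation}\label{eq:angles}
 x_j-x_i=\frac{\sin(\theta_j-\theta_i)}{\sin\theta_i\sin\theta_j},
 \qquad 1+x_i^2=\frac1{\sin^2\theta_i}.
\end{equation}
Put $\delta_i=\theta_{i+1}-\theta_i$ for $i<N$, and
$\delta_N=\pi-\theta_N+\theta_1$. The vector $\delta$ ranges over the open
simplex $\Sigma=\{\delta_i>0,\ \sum_i\delta_i=\pi\}$, whose barycenter
corresponds to the regular lists. The function
\[
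 U=G+\alpha\sum_i\log\sin\theta_i
  =\log\bigl|\Pf[\sin^\alpha(\theta_j-\theta_i)]_{i<j}\bigr|
\]
depends only on $\delta$.

\begin{lemma}[Concavity in angles]\label{lem:concave}
The function $U$ has a unique maximum on $\Sigma$, at the barycenter. Its
value there is $\log C_{N,\alpha}$.
\end{lemma}

\begin{proof}
Since the frozen array $p_{ij}$ is balanced, \eqref{eq:angles} gives
\[
 \sum_{i<j}p_{ij}\log(x_j-x_i)+\alpha\sum_i\log\sin\theta_i
 =\sum_{i<j}p_{ij}\log\sin(\theta_j-\theta_i).
\]
By Proposition~\ref{prop:osculating}, the second derivative of $U$ along
$\theta+t\xi$ at $t=0$ is
\[
 -\sum_{i<j}p_{ij}\frac{(\xi_j-\xi_i)^2}{\sin^2(\theta_j-\theta_i)}.
\]
This is negative unless $\xi$ is constant. Hence $U$ is strictly concave on
$\Sigma$.

The number $\sin(\theta_j-\theta_i)$ is half the length of the chord joining
the points of the unit circle with arguments $2\theta_i$ and $2\theta_j$.
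Relabeling these points cyclically changes neither chord lengths nor
crossings. Thus $U$ is invariant under cyclic shifts of $\delta$. The
average of the shifts of any $\delta$ is the barycenter, so strict concavity
proves the first assertion.

At the barycenter, the matrix has entries $a_{j-i}$, where $a_0=0$,
$a_k=\sin^\alpha(k\pi/N)$, and $a_{k-N}=-a_k$ for $0<k<N$. If $\omega^N=-1$,
the vector $(\omega^j)_j$ is an eigenvector with eigenvalue
$\sum_{k=1}^{N-1}a_k\omega^k$. This number has real part zero, because the
matrix is real and skew-symmetric. The $N$ choices of $\omega$ have
arguments $\pm(2\ell-1)\pi/N$, $1\leq\ell\leq m$. The determinant is
therefore $C_{N,\alpha}^2$, and it is nonzero by Theorem~\ref{thm:sign}.
\end{proof}

Now put $\Phi=G-\frac\alpha2\log\Pi$, and let $\eta_k=\log h_k$ in the
notation of Section~\ref{sec:recursion}. The exponents of $\Pi^{\alpha/2}$
are balanced. By \eqref{eq:balanced} and \eqref{eq:border},
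\begin{equation}\label{eq:Psi}
 \Phi(x)=\Psi(\eta),\qquad\text{where }
 \Psi(\eta)=\log|P^*(z)|-\frac\alpha2\sum_{k=1}^{N-2}\eta_k.
\end{equation}
Since $P^*$ depends only on the gaps of $z$, the function $\Psi$ is well
defined on $\R^{N-2}$. Once $x_N$ and $z_1>0$ are fixed, \eqref{eq:z}
determines $x$ as a smooth function of $\eta\in\R^{N-2}$.

\begin{lemma}[Convexity in logarithmic gaps]\label{lem:convex}
The function $\Psi$ is constant on lines parallel to $(1,\ldots,1)$ and
strictly convex on every other line.
\end{lemma}

\begin{proof}
The first assertion holds because $P^*$ is homogeneous of degree
$(N-2)\alpha/2$. By Proposition~\ref{prop:osculating} and
\eqref{eq:balanced}, the Hessian of $\Psi$ at any point equals that of
\[
 \sum_{i<j\leq N-1}p_{ij}\log\bigl(e^{\eta_i}+\cdots+e^{\eta_{j-1}}\bigr),
\]
with frozen coefficients $p_{ij}>0$. The second derivative of the $(i,j)$
logarithm in a direction $\xi$ is the variance of $\xi_i,\ldots,\xi_{j-1}$
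under weights proportional to $e^{\eta_i},\ldots,e^{\eta_{j-1}}$. All these
variances are nonnegative. The one with $(i,j)=(1,N-1)$ is positive unless
$\xi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By Theorem~\ref{thm:sign}, the middle term of \eqref{eq:optimal} is $e^G$.
Lemma~\ref{lem:concave} gives $C_{N,\alpha}>0$, the upper bound, and its
equality cases.

For the lower bound, fix a regular list $x^0$, with associated $z^0$ and
$\eta^0$. By \eqref{eq:angles},
\[
 \Phi=U-\frac\alpha2\sum_{i=1}^{N}\log\sin\delta_i.
\]
Both $U$ and $\sum_i\log\sin\delta_i$ attain their maxima on $\Sigma$ at the
barycenter. Hence $x^0$ is a critical point of $\Phi$, and $\eta^0$ is a
critical point of $\Psi$. Lemma~\ref{lem:convex} now gives, for every $x$,
\[
 \Phi(x)\geq\Phi(x^0)=\log C_{N,\alpha}-\frac{N\alpha}2\log\sin\frac\pi N.
\]
This is the lower bound. Equality holds exactly when $\eta-\eta^0$ is a
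constant vector, that is, when an affine map carries $z^0$ to $z$. The two
substitutions \eqref{eq:z} are M\"obius maps sending $x_N^0$ and $x_N$ to
infinity. The condition therefore says that a real M\"obius map carries
$x^0$ to $x$.
\end{proof}

\section{Boundary cases and scope}\label{sec:remarks}

\begin{remark}[Repeated nodes]
Let $N=2m$ and let $D>N-1$ be an odd integer. The polynomial
$\Pf[(x_j-x_i)^D]$ is alternating, so
\[
 Q(x)=(-1)^{\binom m2}\,\frac{\Pf[(x_j-x_i)^D]}{\prod_{i<j}(x_j-x_i)}
\]
is a symmetric polynomial. By \eqref{eq:order-large} and continuity,
$Q\asymp\prod_i(x_{m+i}-x_i)^{D-N+1}$ for $x_1\leq\cdots\leq x_N$. Thus
$Q\geq0$ on $\R^N$, and $Q(x)=0$ exactly when some value occurs more than
$m$ times among the nodes. This is the confluent form of the odd-exponent
theorem.
\end{remark}

\begin{remark}[The range of the optimal bounds]
Theorem~\ref{thm:optimal} needs some restriction on $\alpha$. Let
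$\varepsilon=x_2-x_1\to0$ with $x_2,\ldots,x_N$ fixed. For $0<\alpha<2$ and
$\alpha\neq1$, Theorem~\ref{thm:order} shows that $|P_{N,\alpha}|$ has order
$\varepsilon^{\min(\alpha,1)}$, so no positive multiple of $\Pi^{\alpha/2}$
is a lower bound. For $\alpha<0$, the same limit rules out the upper bound.
We do not determine the least exponent from which \eqref{eq:optimal} holds.
\end{remark}

\begin{remark}[What is not proved]
The constants in Theorem~\ref{thm:optimal} are best possible, but we have
not found the best constants in Theorem~\ref{thm:order}. In particular, we
do not know whether regular lists minimize the ratio of the left side of
\eqref{eq:order-large} to the right side for all even $N$ and $\alpha>N-1$.
All the estimates concern the skew-symmetric kernel. No estimate is claimed
for the symmetric matrices of \cite{DGM}.
\end{remark}

\appendix

\section{Constants and signs in order four}\label{app:four}

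The normalizations can be checked by hand when $N=4$. Put
$a=(x_2-x_1)(x_4-x_3)$ and $b=(x_4-x_1)(x_3-x_2)$. Then
$(x_3-x_1)(x_4-x_2)=a+b$, $\Pi=ab$, and
\[
 P_{4,\alpha}=a^\alpha+b^\alpha-(a+b)^\alpha.
\]

\begin{description}
\item[Recursion.] For $\alpha>0$, equation \eqref{eq:recursion} becomes
\[
 h_1^\alpha+h_2^\alpha-(h_1+h_2)^\alpha
 =\alpha(1-\alpha)\int_0^{h_1}\!\!\int_0^{h_2}(s+t)^{\alpha-2}\,dt\,ds.
\]

\item[Sign.] Formula \eqref{eq:sign} gives $\sgn(1-\alpha)$.

\item[Order.] The product in \eqref{eq:order} is $(ab/(a+b))^\alpha$ for
$\alpha<1$, and $ab(a+b)^{\alpha-2}$ for $\alpha>1$.

\item[Optimal constant.] For $\alpha\geq3$ we have
$C_{4,\alpha}=1-2^{1-\alpha}$. The lower bound in \eqref{eq:optimal} is
\[
 (a+b)^\alpha-a^\alpha-b^\alpha\geq(2^\alpha-2)(ab)^{\alpha/2},
\]
with equality exactly when $a=b$.
\end{description}

\begin{thebibliography}{99}

\bibitem{AM}
A.~Albouy and R.~Moeckel, \emph{The inverse problem for collinear central
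configurations}, Celestial Mech. Dynam. Astronom. \textbf{77} (2000), 77--91.

\bibitem{Anderson}
G.~W. Anderson, \emph{A short proof of Selberg's generalized beta formula},
Forum Math. \textbf{3} (1991), 415--417.

\bibitem{deBruijn}
N.~G. de Bruijn, \emph{On some multiple integrals involving determinants},
J. Indian Math. Soc. (N.S.) \textbf{19} (1955), 133--151.

\bibitem{Colombo}
B.~Colombo, communication in \emph{Atti del Congresso Internazionale dei
Matematici} (Bologna, 1928); see pp.~35--36. Cited after \cite{LTWL,Ma}.

\bibitem{DGM}
N.~Dyn, T.~Goodman, and C.~A. Micchelli, \emph{Positive powers of the
conditionally negative definite matrices}, Indag. Math. \textbf{48} (1986),
163--178.

\bibitem{Ferrario}
D.~L. Ferrario, \emph{On certain Pfaffians connected with the inverse problem
for collinear central configurations}, arXiv:2604.14827 (2026).

\bibitem{Johnson}
W.~Johnson, \emph{Pfaffian positivity for convex kernels and optimal matching
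bounds}, arXiv:2610.24371 (2026).

\bibitem{Knuth}
D.~E. Knuth, \emph{Overlapping Pfaffians}, Electron. J. Combin. \textbf{3}
(1996), no.~2, R5.

\bibitem{LTWL}
K.~Li, L.~Tie, P.~Wang, and Z.~Liu, \emph{An algebraic proof of Colombo's
difference-power determinant conjecture}, arXiv:2608.28274 (2026).

\bibitem{Ma}
Q.~Ma, \emph{Colombo's determinant problem}, arXiv:2609.00101 (2026).

\end{thebibliography}

\end{document}
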